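\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Fol}{\mathcal{F}}
\newcommand{\Dol}{\mathcal{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}

\begin{document}
\title{A short proof of the $e$-cutoff for exponential linear maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Psi$ be a positive linear operator on a space of bounded functions.
Gamarnik, Nowicki and \'Swirszcz proved that for $\norm{\Psi}<e$ the map
$F\mapsto\exp(-\Psi F)$ has a unique fixed point, which is a global attractor.
They thereby extended the $e$-cutoff of Karp and Sipser to random graphs with
arbitrary edge weights. We prove their theorem using only the order of
functions and one scalar inequality. The first iteration turns a bound on the
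difference of two functions into a bound on their ratio, and the second turns
it back. No derivative in the function space and no monotone limit functions
are needed. The same estimate settles the critical case $\norm{\Psi}=e$ and
shows that, for every connectivity, deterministic weights are the worst case.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

One of the first questions about an iterated map is whether all its
trajectories approach one and the same point. For the recursions which describe
optimization on sparse random graphs this question has a concrete meaning. The
starting point is a boundary condition imposed far from a given vertex. If a
fixed point attracts everything, then the vertex does not feel the boundary,
correlations decay, and the optimum can be computed locally \cite{GNS06}.

For matchings without weights the recursion is the real map
$m\mapsto e^{-\lambda m}$, where $\lambda$ is the average degree. The change in
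its behavior at $\lambda=e$ underlies the \emph{$e$-cutoff} of Karp and Sipser
\cite{KS81}. With random weights the recursion acts on functions. Gamarnik,
Nowicki and \'Swirszcz \cite{GNS04} showed that a globally attracting fixed
point exists for all $\lambda<e$, whatever the law of the weights, and derived
this from a theorem on general positive operators. The purpose of this note is
to give a shorter and more elementary proof of their result.

\subsection*{Definitions and the main result}
Let $V$ be a linear space of bounded real functions on a set $I$, with the sup
norm $\norm{\cdot}$ and the pointwise order. Let $\Psi$ be a bounded linear
operator on $V$ which is \emph{positive}, that is, $F\ge0$ implies
$\Psi F\ge0$. Put
\[
 \TT F=\exp(-\Psi F).
\]
The phase space is any nonempty family $\Fol\subset V$ of functions with values
in $[0,1]$ which is closed under uniform limits and satisfies
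$\TT\Fol\subset\Fol$. A fixed point $F^*$ is a \emph{global attractor} if
$\TT^nF\to F^*$ uniformly for every $F\in\Fol$.

In the main special case $I$ is $[0,1]$ or $[0,\infty)$, the space $V$ consists
of the bounded Borel functions, and $\mu$ is a Borel probability measure on
$I$. For $\lambda>0$ we write
\[
 \Phi_\mu F(x)=\int_{z\ge x}F(z-x)\,d\mu(z),\qquad
 \TT_\lambda F=\exp(-\lambda\Phi_\mu F),
\]
and we denote by $\Dol$ the family of nondecreasing functions $I\to[0,1]$.

The main result of \cite{GNS04} has three forms, and we obtain each of them.
\begin{itemize}
\item Theorem~\ref{thm:operator}, for operators. If $\norm{\Psi}<e$, then
 $\TT^2$ is a contraction and $\TT$ has a globally attracting fixed point.
\item Theorem~\ref{thm:cutoff}, for convolutions. This applies to $\TT_\lambda$
 on $\Dol$ for all $\mu$ and all $\lambda<e$, and the constant $e$ cannot be
 increased.
\item Theorem~\ref{thm:graph}, for random graphs. For $\lambda<e$ the fixed
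 point determines the asymptotic weight of the optimal matching.
\end{itemize}

The proof in \cite{GNS04} shows that $\TT$ is differentiable on the function
space and computes the derivative of $\TT^2$ by the chain rule. It bounds this
derivative through an inequality for the action of $\Psi$ on a product, and
then applies the mean value theorem. Convergence is read off from two monotone
limit functions which enclose all trajectories. We keep two ideas from that
proof: passing to $\TT^2$, and the bound $ue^{-u}\le1/e$. All the differential
calculus in the function space is replaced by the observation that $\Psi$
preserves an inequality of the form $G\le kF$. The contraction principle then
takes the place of the limit functions.

That positive operators respect bounds on ratios is a classical principle, on
which the metric methods of Birkhoff \cite{Bir57} and Thompson \cite{Tho63} are
built. A logarithmic distance is also used by Jenssen, Perkins, Potukuchi and
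Simkin \cite[Appendix~A]{JPPS26} for the second iterate of a related
exponential operator. Their contraction estimate is obtained by
differentiation.

\subsection*{Application to weighted matchings in sparse random graphs}
Join each pair of $n$ vertices independently with probability $\lambda/n$, and
give the edges independent weights with an atom-free law $\mu$ on $[0,\infty)$.
Let $M_\mu(n,\lambda)$ be the largest total weight of a set of disjoint edges.

Given a distribution function $F$ on $[0,\infty)$, take independent random
variables $K$, $W_i$, $X_i$, where $K$ is Poisson with mean $\lambda$, each
$W_i$ has law $\mu$, and each $X_i$ has distribution function $F$. Since $\mu$
has no atoms, $\pr(W_1-X_1>x)=\Phi_\mu F(x)$ for $x\ge0$. The number of
$i\le K$ with $W_i-X_i>x$ is therefore Poisson with mean
$\lambda\Phi_\mu F(x)$, and
\begin{equation}\label{eq:rde}
 \TT_\lambda F(x)=\pr\bigl(\max(0,W_1-X_1,\dots,W_K-X_K)\le x\bigr).
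\end{equation}
Define
\[
 w(F)=\frac12\,\E\Bigl[\sum_{i\le K}W_i\,
 \mathbf 1\bigl\{W_i-X_i=\max_{j\le K}(W_j-X_j)>0\bigr\}\Bigr].
\]
The passage from the dynamics to the graph is the following earlier result,
which \cite{GNS04} also takes as given. It assumes uniqueness of the fixed
point, and it plays no role in Theorems~\ref{thm:operator}
and~\ref{thm:cutoff}.

\begin{thm}[{\cite[Theorem~2]{GNS06}}]\label{thm:transfer}
Let $\mu$ be atom-free with finite mean. If exactly one distribution function
$F^*$ on $[0,\infty)$ is fixed by $\TT_\lambda^2$, then
$M_\mu(n,\lambda)/n\to w(F^*)$ in probability.
\end{thm}

\begin{thm}[\textbf{The cutoff for random graphs}]\label{thm:graph}
Let $\mu$ be atom-free and $0<\lambda<e$. Then $\TT_\lambda$ fixes exactly one
distribution function $F^*$, and
\[
 \lim_{n\to\infty}\frac{\E[M_\mu(n,\lambda)]}{n}=w(F^*).
\]
\end{thm}

Under further assumptions on an atom-free $\mu$, the matching problem has since
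been solved for all $\lambda$ \cite{ELMP24,KL26}. Those methods are specific to
matchings and do not cover general positive operators. The threshold $e$ also
appears for matchings in stochastic block models \cite{BCSS24}.

\subsection*{Plan of the paper}
\begin{itemize}
\item Section~\ref{sec:operator} contains the whole proof of the operator
 theorem.
\item Section~\ref{sec:convolution} specializes it to convolutions and to
 random graphs.
\item Section~\ref{sec:example} shows that a Dirac measure has no globally
 attracting fixed point for $\lambda>e$. It ends with a supplement, not needed
 for the main result, on the critical value and on the extremality of this
 example.
\end{itemize}

\section{The dynamics for a positive linear operator $\Psi$}\label{sec:operator}

For $u\ge0$ we have $ue^{-u}\le1/e$, with equality only at $u=1$. Taking
$u=as$, we get for all $a\ge0$ and $k\ge1$:
\begin{equation}\label{eq:scalar}
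 e^{-a}-e^{-ka}=\int_1^k ae^{-as}\,ds\le\int_1^k\frac{ds}{es}=\frac{\ln k}{e}.
\end{equation}

\begin{thm}[\textbf{The cutoff for positive operators}]\label{thm:operator}
Let $\norm{\Psi}\le c$. Then for all $F,G\in\Fol$:
\begin{equation}\label{eq:contraction}
 \norm{\TT^2F-\TT^2G}\le\frac ce\,\norm{F-G}.
\end{equation}
If $c<e$, then $\TT$ and $\TT^2$ have the same unique fixed point $F^*$, and
$\norm{\TT^nF-F^*}\le(c/e)^{\lfloor n/2\rfloor}$ for every $F\in\Fol$. In
particular $F^*$ is a global attractor.
\end{thm}

\begin{proof}
Put $k=\exp(c\norm{F-G})$, so that $\Psi F\le\Psi G+\ln k$. Exponentiating and
then applying $\Psi$ gives
\[
 \TT G\le k\,\TT F,\qquad \Psi\TT G\le k\,\Psi\TT F.
\]
At a point $x$, with $a=(\Psi\TT F)(x)\ge0$, we thus have by \eqref{eq:scalar}
\begin{equation}\label{eq:pointwise}
 \TT^2F(x)-\TT^2G(x)\le e^{-a}-e^{-ka}\le\frac ce\,\norm{F-G}.
\end{equation}
Exchanging $F$ and $G$ proves \eqref{eq:contraction}.

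For $c<e$ the contraction principle gives a unique fixed point $F^*$ of
$\TT^2$. As $\TT F^*$ is also fixed by $\TT^2$, it equals $F^*$. The rate
follows by iterating \eqref{eq:contraction} from $F$ or from $\TT F$, since
$\Fol$ has diameter at most $1$.
\end{proof}

\begin{rem}\label{rem:closed}
Closedness of $\Fol$ serves only to place the limit in $\Fol$. Since $e^{-u}$
is $1$-Lipschitz for $u\ge0$, the map $\TT$ is $c$-Lipschitz. So if $\Fol$ is
not closed, $\TT$ and \eqref{eq:contraction} extend to its uniform closure, and
$F^*$ lies there.\qed
\end{rem}

\begin{rem}
We used only that $\Psi$ preserves order, commutes with multiplication by
nonnegative constants, and is $c$-Lipschitz. The proof therefore applies
unchanged to the pointwise maximum or minimum of finitely many positive
operators of norm at most $c$, where $\TT$ need not be differentiable.\qed
\end{rem}

\section{Convolutions acting on distribution functions}\label{sec:convolution}

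\begin{thm}[\textbf{The cutoff for convolutions}]\label{thm:cutoff}
For every probability measure $\mu$ and every $0<\lambda<e$, the map
$\TT_\lambda$ has a unique fixed point in $\Dol$, and this point is a global
attractor. There is a measure $\mu$ for which no fixed point is a global
attractor when $\lambda>e$.
\end{thm}

\begin{proof}
The operator $\Phi_\mu$ is positive and has norm at most $1$, and $\Dol$ is
closed under uniform limits. Extend $F\in\Dol$ by zero to negative arguments.
Then $\Phi_\mu F(x)=\int F(z-x)\,d\mu(z)$ is nonnegative and nonincreasing in
$x$, so $\TT_\lambda F\in\Dol$. Now apply Theorem~\ref{thm:operator} with
$c=\lambda$. The last assertion is Proposition~\ref{prop:dirac} below.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
The distribution functions on $[0,\infty)$ form a family which is closed under
uniform limits and, by \eqref{eq:rde}, invariant under $\TT_\lambda$.
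Theorem~\ref{thm:operator} gives the fixed point $F^*$ and verifies the
hypothesis of Theorem~\ref{thm:transfer}.

If $\mu$ has finite mean, then $M_\mu(n,\lambda)/n$ is dominated by the total
weight of all edges divided by $n$, which converges in $L^1$. Hence the
convergence in probability passes to expectations. If the mean is infinite,
both sides of the formula are infinite, as one sees from a single edge on the
left and from the event $K=1$ on the right.
\end{proof}

\section{The extremal example}\label{sec:example}

\subsection*{The Dirac measure}
This is the example of \cite{KS81,GNS04}. Let $\mu=\delta_b$ with $0<b<1$. Then
$\Phi_\mu F(x)$ equals $F(b-x)$ for $x\le b$ and vanishes for $x>b$. For
$m\in[0,1]$ let $S_m\in\Dol$ be equal to $m$ on $[0,b]$ and to $1$ elsewhere.
We have
\begin{equation}\label{eq:step}
 \TT_\lambda S_m=S_{f_\lambda(m)},\qquad\text{where}\quad
 f_\lambda(m)=e^{-\lambda m}.
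\end{equation}

\begin{prop}[\textbf{The constant $e$ is sharp}]\label{prop:dirac}
For $\mu=\delta_b$ and $\lambda>e$, the trajectory of $S_0$ does not converge
at any point of $[0,b]$.
\end{prop}

\begin{proof}
Suppose that $m_n=f_\lambda^n(0)$ tends to a limit $m$. Then
$m=e^{-\lambda m}$, so $\lambda me^{\lambda m}=\lambda>e$, and hence
$\lambda m>1$. Since $f_\lambda$ is injective and $m_0\ne m$, no $m_n$ equals
$m$. Therefore
\[
 \frac{|m_{n+1}-m|}{|m_n-m|}\longrightarrow|f_\lambda'(m)|=\lambda m>1,
\]
which contradicts $m_n\to m$.
\end{proof}

This completes the proof of the main result in all three forms.

\subsection*{The critical value and beyond}
Keeping the middle term of \eqref{eq:pointwise} gives more than the general
theorems of \cite{GNS04}. In the setting of Theorem~\ref{thm:operator} the sets
$\TT^n\Fol$ are nested, so their diameters $d_n\le1$ decrease to a limit $d$.
This number measures how much of the initial condition can survive. Arguing
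with these diameters is a standard device for nonlinear contractions
\cite{Bro68}.

\begin{thm}[\textbf{Comparison with the real map}]\label{thm:critical}
Let $\norm{\Psi}\le c$. If $c\le e$, then $d=0$ and $\TT$ has a unique fixed
point, which is a global attractor. For any $c$, if $d>0$, then $f_c$ has an
orbit $\{l,u\}$ of period two with $u-l\ge d$.
\end{thm}

\begin{proof}
For $t\ge0$ put
\[
 \omega(t)=\max_{a\ge0}\bigl(e^{-a}-\exp(-e^ta)\bigr).
\]
The maximum is attained, since the expression is continuous, nonnegative, and
tends to $0$ as $a\to\infty$. The function $\omega$ is nondecreasing and at
most $1$, and by \eqref{eq:scalar} it is $(1/e)$-Lipschitz. Moreover
$\omega(t)<t/e$ for $t>0$, because the two integrands in \eqref{eq:scalar}
agree for at most one $s$. By \eqref{eq:pointwise} we have
$d_{n+2}\le\omega(cd_n)$, and so
\[
 d\le\omega(cd).
\]
For $c\le e$ this forces $d=0$. The closures of the sets $\TT^n\Fol$ then
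shrink to a single point of $\Fol$, which attracts every trajectory. It is
fixed because $\TT$ is continuous (Remark~\ref{rem:closed}).

Now let $d>0$. By the intermediate value theorem there is $r\in[d,1]$ with
$r=\omega(cr)$. Put $k=e^{cr}>1$, let $a>0$ attain the maximum defining
$\omega(cr)$, and set $u=e^{-a}$ and $l=e^{-ka}$. The derivative in $a$
vanishes at the maximum, so $u=kl$. Consequently
\[
 r=u-l=(k-1)l,\qquad cr=\ln(u/l)=(k-1)a.
\]
Thus $a=cl$ and $ka=cu$, that is, $u=f_c(l)$ and $l=f_c(u)$.
\end{proof}

\begin{rem}
By Theorem~\ref{thm:critical}, Theorem~\ref{thm:graph} and the first assertion
of Theorem~\ref{thm:cutoff} hold at $\lambda=e$ as well. Also, by
\eqref{eq:step}, any orbit $\{l,u\}$ of period two of $f_\lambda$ gives
functions $S_l,S_u$ which lie in every $\TT_\lambda^n\Dol$ when $\mu=\delta_b$.
For this measure, then, $d\ge u-l$. Hence for each $\lambda$ the Dirac measure
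has the largest $d$ among all probability measures.\qed
\end{rem}

\end{document}
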